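# A short proof of the Bowers–Stephenson rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that a Euclidean or hyperbolic inversive distance circle packing on a closed triangulated surface is determined by its discrete curvature, up to scale in the Euclidean case. We give a short, self-contained proof that treats both geometries at once. It uses no energy function, no eigenvalues, and no description of the set of admissible radii. The key estimate comes from dropping an altitude in a triangle. We also prove Xu's extension to negative inversive distances and Luo's rigidity theorem for edge curvatures.

## 1. Introduction

Consider a closed connected triangulated surface with vertex set $V$ and edge set $E$. Fix inversive distances $I:E\to[0,\infty)$. Radii $r:V\to(0,\infty)$ give each edge $ij$ a length $l_{ij}$, defined in Euclidean and hyperbolic geometry respectively by

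$$
l_{ij}^2=r_i^2+r_j^2+2I_{ij}r_ir_j,\qquad
\cosh l_{ij}=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j. \tag{1}
$$

We call $r$ a *packing* if these lengths satisfy the strict triangle inequalities on every face. Its *curvature* $K_i$ at a vertex $i$ is $2\pi$ minus the sum of the angles at $i$.

The following statement was conjectured by Bowers and Stephenson [BS]. It is the main theorem of Luo's paper [L3] (Theorem 1.4 in the arXiv version).

**Theorem A.** *Two hyperbolic packings with the same inversive distances and the same curvature are equal. Two such Euclidean packings are proportional.*

### Previous proofs

The case $I\le1$ is due to Andreev and Thurston. For $I\ge 0$, Guo [Gu] proved local rigidity and Luo [L3] deduced global rigidity. Xu [X1] extended the theorem to certain negative inversive distances. The spherical analogue is false [MS]. For disjoint circles, Bobenko and Lutz [BL] developed a variational theory based on hyperbolic polyhedra.

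The simplest proof of Theorem A that I know of is Xu's second one [X2]. Like the proofs in [Gu, L3, X1] and the generalization in [X3], it has three steps.

1. Describe the set of radii for which one face is a triangle, and show that it is simply connected with analytic boundary.
2. Show that the Jacobian of the angles is symmetric and negative (semi)definite, which gives a locally concave energy. Guo uses explicit polynomial estimates. Xu uses a rank computation and continuity of eigenvalues on a six-dimensional parameter space, which he first proves connected.
3. Extend the energy to a globally concave function, using Luo's extension theory for continuous closed 1-forms.

Steps 1 and 2 are carried out separately in the two geometries.

### What is new

The contribution is the proof, which differs from the earlier ones in two ways.

* Definiteness is read off from one inequality about an altitude of a triangle (Lemma 2), valid in both geometries. No deformation argument is needed.
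* We work with one real function on one line segment. That function takes only finitely many values where the triangle degenerates, so it does not matter where or how often this happens. This removes step 1, the energy, and the extension theory.

Section 2 is the complete proof of Theorem A. It assumes only calculus and elementary Euclidean and hyperbolic geometry.

Sections 3 and 4 are supplements. Section 3 covers the full range of inversive distances in [X1, X2]. Section 4 proves the other rigidity theorem of [L3].

### Borrowed ideas

The coordinates $u$ below come from [CV, CL]. The expression of angle derivatives through the radical center is known [G2, GT]; we rederive it. Glickenstein [G1, Theorem 36] proved the Euclidean form of the positivity in our Step 2, and noted that at most one weight is negative. Giving degenerate triangles the angles $0$ and $\pi$ is an idea of [BPS] and [L3]. Lemma 3 is an easy variant of Zygmund's monotonicity criterion (see [S]).

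## 2. Proof of Theorem A

We use the following notation, and put $\operatorname{tn}=\operatorname{sn}/\operatorname{cs}$.

| | $\operatorname{sn}x$ | $\operatorname{cs}x$ | $u_i$ | $v\in\mathbb R^3$ is *trivial* if |
|---|---|---|---|---|
| Euclidean | $x$ | $1$ | $\log r_i$ | $v_1=v_2=v_3$ |
| hyperbolic | $\sinh x$ | $\cosh x$ | $\log\tanh(r_i/2)$ | $v=0$ |

In both cases $u_i$ ranges over an interval, and $dr_i/du_i=\operatorname{sn}r_i$.

**Proposition 1.** *Fix $I_{12},I_{13},I_{23}\ge0$. Suppose that $u$ and $u^*=u+v$ both define triangles, with angles $\theta_i$ and $\theta_i^*$. If $v$ is nontrivial, then*

$$\sum_{i=1}^3v_i(\theta_i^*-\theta_i)<0.$$

For trivial $v$ the sum is zero, since the two triangles have the same angles.

**The proposition implies Theorem A.** Given two packings with $K=K^*$, put $v=u^*-u\in\mathbb R^V$. Adding the sums above over all faces gives $\sum_{i\in V}v_i(K_i-K_i^*)=0$. Hence $v$ is trivial on every face. So $v=0$ in the hyperbolic case, and $v$ is constant in the Euclidean case by connectedness.

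We now prove the proposition. A dot denotes the derivative along $u+tv$. Steps 1 and 2 show that $\sum v_i\dot\theta_i<0$ whenever the lengths form a triangle.

### Step 1. The derivative

Place the vertices $p_1,p_2,p_3$ in $\mathbb R^2$, or on the hyperboloid $\langle p,p\rangle=-1$ in Minkowski space $\mathbb R^{2,1}$. Let $n_{ij}=n_{ji}$ be the inward unit normal of side $ij$. In the hyperbolic case it is orthogonal to $p_i$ and $p_j$. Let $\tau_{ij}$ be the unit tangent at $p_i$ pointing to $p_j$. For $\{i,j,k\}=\{1,2,3\}$,

$$
\tau_{ij}=\frac{p_j-(\operatorname{cs}l_{ij})\,p_i}{\operatorname{sn}l_{ij}},\qquad
\tau_{ik}=\cos\theta_i\,\tau_{ij}+\sin\theta_i\,n_{ij}. \tag{2}
$$

Let $o$ be the radical center of the three circles. In $\mathbb R^2$ this is the point for which $|o-p_i|^2-r_i^2$ is independent of $i$. In $\mathbb R^{2,1}$ it is the vector with $\langle o,p_i\rangle=-\cosh r_i$ for all $i$. Both are nonsingular linear systems.

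The vector $\xi_i=o-(\operatorname{cs}r_i)\,p_i$ is tangent at $p_i$. Put

$$d_{ij}=\langle\xi_i,\tau_{ij}\rangle,\qquad w_{ij}=\langle\xi_i,n_{ij}\rangle .$$

Then $w_{ij}=w_{ji}$, because $\xi_i-\xi_j\perp n_{ij}$. By the definition of $o$,

$$
d_{ij}=\frac{l_{ij}^2+r_i^2-r_j^2}{2l_{ij}}
\qquad\text{or}\qquad
d_{ij}=\frac{\cosh r_i\cosh l_{ij}-\cosh r_j}{\sinh l_{ij}} .
$$

Substituting (1), we get in both cases

$$
d_{ij}=\frac{\operatorname{sn}r_i\,(\operatorname{sn}r_i\operatorname{cs}r_j+I_{ij}\operatorname{cs}r_i\operatorname{sn}r_j)}{\operatorname{sn}l_{ij}}=\frac{\partial l_{ij}}{\partial u_i}. \tag{3}
$$

Now move each $p_i$ with velocity $-v_i\xi_i$. Side $ij$ changes length at the rate $v_id_{ij}+v_jd_{ji}$, which by (3) is its rate along $u+tv$. So we may compute $\dot\theta_i$ from this motion.

Differentiate $\cos\theta_i=\langle\tau_{ij},\tau_{ik}\rangle$, using (2) and $\dot\tau_{ij}\perp\tau_{ij}$. This gives

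$$
-\dot\theta_i=\sum_{j\ne i}\langle\dot\tau_{ij},n_{ij}\rangle
=\sum_{j\neq i}w_{ij}\,\frac{v_i\operatorname{cs}l_{ij}-v_j}{\operatorname{sn}l_{ij}},
$$

since the terms of $\dot\tau_{ij}$ containing $\dot l_{ij}$ are orthogonal to $n_{ij}$. Therefore

$$
D:=-\sum_i v_i\dot\theta_i=w_{12}q_{12}+w_{13}q_{13}+w_{23}q_{23}, \tag{4}
$$

where

$$
q_{ij}=Q_{l_{ij}}(v_i,v_j),\qquad Q_l(x,y)=\frac{x^2+y^2-2xy/\operatorname{cs}l}{\operatorname{tn}l}.
$$

The form $Q_l$ equals $(x-y)^2/l$ in the Euclidean case and is positive definite in the hyperbolic case. So all $q_{ij}\ge0$. Since $v$ is nontrivial, at most one of them vanishes.

### Step 2. The sign

**Lemma 2 (altitude inequality).** *If $\theta_1$ and $\theta_2$ are acute, then*

$$q_{12}\le\frac{q_{13}}{\cos\theta_1}+\frac{q_{23}}{\cos\theta_2}.$$

*Proof.* The altitude from $p_3$, of length $m$, cuts side $12$ into a segment of length $a$ at $p_1$ and a segment of length $b$ at $p_2$. In the right triangle containing $p_1$,

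$$\operatorname{tn}a=\operatorname{tn}l_{13}\cos\theta_1,\qquad \operatorname{cs}l_{13}=\operatorname{cs}a\operatorname{cs}m .$$

Put $z=v_3/\operatorname{cs}m$, so that $z^2\le v_3^2$. Then

$$\frac{q_{13}}{\cos\theta_1}=\frac{v_1^2+v_3^2-2v_1z/\operatorname{cs}a}{\operatorname{tn}a}\ge Q_a(v_1,z).$$

Likewise $q_{23}/\cos\theta_2\ge Q_b(z,v_2)$. Finally, completing the square in $z$ gives

$$
Q_a(v_1,z)+Q_b(z,v_2)=Q_{a+b}(v_1,v_2)+\frac{\big(z\operatorname{sn}(a+b)-v_1\operatorname{sn}b-v_2\operatorname{sn}a\big)^2}{\operatorname{sn}a\,\operatorname{sn}b\,\operatorname{sn}(a+b)}\ \ge\ q_{12}.\qquad\square
$$

We claim that $D>0$. This is clear from (4) if all $w_{ij}>0$. So suppose that $w_{12}\le0$.

Since $I\ge0$, formula (3) shows that all $d_{ij}>0$. Pair $\xi_i$ with the identity $n_{ij}+\cos\theta_i\,n_{ik}=\sin\theta_i\,\tau_{ik}$, which follows from (2). For $i=1,2$, with $j=3-i$, we obtain

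$$
w_{12}+w_{i3}\cos\theta_i=d_{i3}\sin\theta_i>0,\qquad
w_{i3}+w_{12}\cos\theta_i=d_{ij}\sin\theta_i>0. \tag{5}
$$

Adding these gives $(w_{12}+w_{i3})(1+\cos\theta_i)>0$, so $w_{i3}>0$. The first inequality then forces $\cos\theta_i>0$. Thus Lemma 2 applies, and since $w_{12}\le 0$,

$$
D\ \ge\ \sum_{i=1,2}\Big(w_{i3}+\frac{w_{12}}{\cos\theta_i}\Big)q_{i3}
=\sum_{i=1,2}(d_{i3}\tan\theta_i)\,q_{i3}\ >\ 0 .
$$

### Step 3. From $u$ to $u^*$

The triangle inequalities may fail along the segment $u+tv$, $0\le t\le1$. The next lemma shows that this is harmless.

**Lemma 3.** *Let $g:[0,1]\to\mathbb R$ be continuous and let $F\subset\mathbb R$ be finite. Suppose that $g'(t)$ exists and is negative at $t=0$ and whenever $g(t)\notin F$. Then $g(1)<g(0)$.*

*Proof.* Choose $s$ with $g(s)<g(0)$. If $g(1)\ge g(0)$, choose $y\notin F$ with $g(s)<y<g(1)$. Let $t$ be the last time at which $g(t)=y$. Then $t<1$ and $g>y$ on $(t,1]$, contradicting $g'(t)<0$. $\square$

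The expression for $\cos\theta_i$ in the cosine law is a continuous function of any three positive lengths. It lies in $(-1,1)$ exactly when the lengths form a triangle. Truncate it to $[-1,1]$ and take the arccosine. This defines continuous functions $\theta_i(t)$ on $[0,1]$. They are the true angles when the lengths form a triangle, and they all lie in $\{0,\pi\}$ otherwise.

Apply Lemma 3 to

$$g(t)=\sum_i v_i\theta_i(t),\qquad F=\Big\{\sum_i v_i\varepsilon_i:\ \varepsilon\in\{0,\pi\}^3\Big\}.$$

If $t=0$ or $g(t)\notin F$, the lengths form a triangle, so $g'(t)=-D<0$. Hence $g(1)<g(0)$. This proves Proposition 1 and Theorem A. $\blacksquare$

## 3. Negative inversive distances

**Theorem B** (Xu [X1, X2]). *Theorem A remains true for $I:E\to(-1,\infty)$, provided that $\gamma_i:=I_{jk}+I_{ij}I_{ik}\ge0$ at every corner $i$ of every face $ijk$.*

*Proof.* The lengths (1) are still positive. The only other use of $I\ge0$ was in Step 2, in the case $w_{12}\le0$, where we needed $d_{12},d_{21},d_{13},d_{23}>0$. It suffices to prove $D>0$ in that case.

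Put $S_i=\operatorname{sn}r_i$, $\kappa_i=1/\operatorname{tn}r_i$ and $e_{ij}=\kappa_j+I_{ij}\kappa_i$. By (3), $d_{ij}\operatorname{sn}l_{ij}=S_i^2S_je_{ij}$, so $d_{ij}$ has the sign of $e_{ij}$. By (2), $w_{12}\sin\theta_1=d_{13}-d_{12}\cos\theta_1$. We use this and the cosine law to compute

$$P=w_{12}\,\sin\theta_1\,\operatorname{sn}^2l_{12}\,\operatorname{sn}l_{13}.$$

In the Euclidean case, with $A=r_1^2+I_{12}r_1r_2$,

$$P=l_{12}^2(r_1^2+I_{13}r_1r_3)-A\,(A+I_{13}r_1r_3-I_{23}r_2r_3).$$

In the hyperbolic case, with $c_{ij}=\cosh l_{ij}$ and $C_i=\cosh r_i$,

$$P=C_3(1-c_{12}^2)+c_{23}(C_1c_{12}-C_2)+c_{13}(C_2c_{12}-C_1).$$

Substituting (1) gives, in both cases,

$$
\frac{P}{S_1^2S_2^2S_3}=(1-I_{12}^2)\kappa_3+\gamma_2\kappa_1+\gamma_1\kappa_2=(1-I_{12}^2)\,e_{13}+\gamma_1e_{12}. \tag{6}
$$

Since $w_{12}\le0$, the middle expression forces $I_{12}\ge1$. Hence $d_{12},d_{21}>0$.

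If $w_{12}=0$, the second identity in (5) gives $w_{13},w_{23}>0$, so $D>0$ by (4). If $w_{12}<0$, the last expression in (6) forces $e_{13}>0$. Thus $d_{13}>0$, and by symmetry $d_{23}>0$. Step 2 now applies unchanged. $\blacksquare$

## 4. Edge curvatures

A *polyhedral metric* assigns lengths to the edges so that every face is a Euclidean, spherical or hyperbolic triangle. Spherical faces are required to have perimeter less than $2\pi$.

For an edge $e$, let $a,a'$ be the angles facing it, and let $b,c$ and $b',c'$ be the other angles of the two adjacent faces. For $h\in\mathbb R$, Luo [L1] defines

$$
\phi_h(e)=\int_{\pi/2}^{a}\sin^ht\,dt+\int_{\pi/2}^{a'}\sin^ht\,dt,\qquad
\psi_h(e)=\int_0^{\frac{b+c-a}2}\cos^ht\,dt+\int_0^{\frac{b'+c'-a'}2}\cos^ht\,dt .
$$

**Theorem C** ([L3, Theorem 1.2]). *For every $h\in\mathbb R$:*

* **(E)** *$\phi_h$ determines a Euclidean polyhedral metric up to scale;*
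* **(S)** *$\phi_h$ determines a spherical polyhedral metric;*
* **(H)** *$\psi_h$ determines a hyperbolic polyhedral metric.*

For $h=0$, cases (E) and (H) are due to Rivin [R] and Leibon [Le]. The coordinates used below, the positivity of the derivative, and the result for $h\le-1$ are from [L1]; we include proofs. The simplification here is that Lemma 3 replaces the energy and its extension.

*Proof.* For a triangle with sides $l_i$ opposite angles $\theta_i$, define $\beta_i$, $s$ and $\lambda$ as follows.

| | $\beta_i$ | $s(l)$ | $\lambda=s'/s$ |
|---|---|---|---|
| (E) | $\theta_i$ | $l$ | $1/l$ |
| (S) | $\theta_i$ | $\sin l$ | $\cot l$ |
| (H) | $(\pi+\theta_i-\theta_j-\theta_k)/2$ | $\tanh(l/2)$ | $1/\sinh l$ |

Put $\Phi(\beta)=\int_{\pi/2}^\beta\sin^ht\,dt$. The sum of the two values $\Phi(\beta)$ facing an edge is $\phi_h$ in (E) and (S), and $-\psi_h$ in (H).

Let $U$ be a primitive of $s^{-h-1}$. Take two triangles with $l\ne l^*$, not proportional in case (E), and put $v_i=U(l_i^*)-U(l_i)$. We will show that

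$$\sum_i v_i\big(\Phi(\beta_i^*)-\Phi(\beta_i)\big)>0. \tag{7}$$

The sum is zero in the excluded cases. Theorem C then follows by adding over all faces, as in Section 2.

Define $l(t)$ for $0\le t\le 1$ by $U(l_i(t))=U(l_i)+tv_i$. Then

$$\dot l_i=v_i\,s(l_i)^{h+1},\qquad \ddot l_i=(h+1)\lambda(l_i)\,\dot l_i^{\,2}. \tag{8}$$

The vector $\dot l$ never vanishes. In case (E) it is never proportional to $l$. Indeed, if $\dot l(t_0)=c\,l(t_0)$, the three ratios $l_i(t)/l_i(t_0)$ all solve $\dot\rho=c\rho^{h+1}$ with $\rho(t_0)=1$, and so they coincide.

We will use the classical inequality

$$x^2\cot A+y^2\cot B+z^2\cot C>0, \tag{9}$$

valid when $A,B,C>0$ have sum $\pi$ and $(x,y,z)\ne0$ has sum $0$. To check it, eliminate $z$. The resulting form has leading coefficient $\sin B/(\sin A\sin C)>0$ and determinant $1$.

**The derivative is positive.** Let $g(t)=\sum v_i\Phi(\beta_i(t))$, and suppose that $l(t)$ is a triangle. The ratio $\mu=\sin\beta_i/s(l_i)$ is independent of $i$. This is the sine law in (E) and (S), and follows from (10) below in (H). Hence

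$$g'=\mu^hG,\qquad G=\sum_i\dot\beta_i\,\dot l_i/s(l_i).$$

In (E) and (S), differentiating the cosine law gives

$$\dot\theta_i/s(l_i)=(\dot l_i-\dot l_j\cos\theta_k-\dot l_k\cos\theta_j)/N,$$

where $N=s(l_j)s(l_k)\sin\theta_i$ is independent of $i$. So $NG=|\sum\dot l_in_i|^2$, where the $n_i$ are the inward unit normals of the sides. In (S) these are linearly independent in $\mathbb R^3$. In (E) their only linear relation is $\sum l_in_i=0$. Thus $G>0$.

In (H), put $\beta_0=(\pi-\theta_1-\theta_2-\theta_3)/2$. The half-side formulas read

$$
\sinh^2\frac{l_i}2=\frac{\sin\beta_0\sin\beta_i}{\sin\theta_j\sin\theta_k},\qquad
\cosh^2\frac{l_i}2=\frac{\sin\beta_j\sin\beta_k}{\sin\theta_j\sin\theta_k}. \tag{10}
$$

The logarithmic derivative of the first is

$$\dot l_i/s(l_i)=\dot\beta_0\cot\beta_0+\dot\beta_i\cot\beta_i-\dot\theta_j\cot\theta_j-\dot\theta_k\cot\theta_k .$$

Since $\beta_1+\beta_2+\beta_3=\pi+\beta_0$ and $\beta_j+\beta_k+\theta_i=\pi$, we get

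$$G=\sum_{i=0}^3\dot\beta_i^2\cot\beta_i+\sum_{i=1}^3\dot\theta_i^2\cot\theta_i .$$

This is the sum of the forms (9) for the three triples

$$(\beta_1,\beta_2,\theta_3),\qquad(\beta_1,\beta_3,\theta_2),\qquad(\beta_0,\theta_1,\pi-\beta_1),$$

evaluated on their derivatives. (The splitting mirrors Leibon's division of an ideal prism into three tetrahedra.) The $\dot\theta_i$ are not all zero, because $\dot l\ne0$. So again $G>0$.

**The case $h>-1$.** Now $\Phi$ is continuous on $[0,\pi]$. Extend the angles as in Step 3 of Section 2; the same construction works for spherical lengths in $(0,\pi)$. When $l(t)$ is not a triangle, all $\beta_i$ lie in $\{0,\pi\}$. In (H) this holds because the extended angles are then $\pi,0,0$ in some order. Lemma 3, applied to $-g$, gives (7).

**The case $h\le-1$.** We show that $l(t)$ is always a triangle, so that (7) follows from $g'>0$. For $h=-1$ the path is linear in the lengths, and this is clear.

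Let $h<-1$, and suppose that $f=l_2+l_3-l_1$ has a nonpositive minimum. It is attained at an interior time, where $l_1\ge l_2+l_3$ and $\dot l_1=\dot l_2+\dot l_3$. We claim that at this time

$$\lambda(l_2)\dot l_2^{\,2}+\lambda(l_3)\dot l_3^{\,2}>\lambda(l_1)\dot l_1^{\,2}. \tag{11}$$

In (S), apply (9) to the angles $l_2,\ l_3,\ \pi-l_2-l_3$, and use $\cot(l_2+l_3)\ge\cot l_1$. In (E) and (H), the Cauchy–Schwarz inequality gives

$$
\frac{\dot l_2^{\,2}}{\operatorname{sn}l_2}+\frac{\dot l_3^{\,2}}{\operatorname{sn}l_3}\ge\frac{\dot l_1^{\,2}}{\operatorname{sn}l_2+\operatorname{sn}l_3}\ge\frac{\dot l_1^{\,2}}{\operatorname{sn}l_1}.
$$

Equality throughout would force $\dot l=0$ in (H), and $\dot l$ proportional to $l$ in (E). Both were excluded, so (11) holds.

By (8) and (11), $\ddot f<0$, which is impossible at a minimum. So the triangle inequalities hold for all $t$. For the spherical perimeter condition, apply the same argument to $(l_1,\pi-l_2,\pi-l_3)$, which satisfies the same second-order equation in (8). $\blacksquare$

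Taking $h=-2$ shows that the cotangent weights determine a spherical polyhedral metric, and a Euclidean one up to scale [L3, Corollary 1.3].
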